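# The Euler operator and the coordinate rings of regular semisimple Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horiguchi proved that the quantizations $F_{i,j}$ of the Abe–Harada–Horiguchi–Masuda polynomials $f_{i,j}$ are the local equations of regular semisimple Hessenberg varieties. We give a short proof of the full theorem. A telescoping sum shows that, up to sign, the $F_{i,j}$ are matrix entries of the Euler operator $t\,d/dt$ in a basis of characteristic polynomials. The theorem follows by comparing this basis with the monomial basis.

## 1. The theorem

Let $R_i=\mathbb C[x_1,\dots,x_i,\ q_{rs}\mid 1\le r<s\le i]$, graded by $\deg x_r=2$ and $\deg q_{rs}=2(s-r+1)$. Define $P_i\in R_i[t]$ and $E_k^{(i)}\in R_i$ by

$$
M_i=\begin{pmatrix}
x_1&q_{12}&\cdots&q_{1i}\\
-1&x_2&\cdots&q_{2i}\\
&\ddots&\ddots&\vdots\\
0&&-1&x_i
\end{pmatrix},
\qquad
P_i=\det(tI+M_i)=\sum_{k=0}^iE_k^{(i)}t^{i-k},
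$$

with $P_0=1$. Setting $q=0$, that is, $q_{rs}=0$ for all $r<s$, turns $P_i$ into
$$p_i=(t+x_1)\cdots(t+x_i)$$
and $E_k^{(i)}$ into the elementary symmetric polynomial $e_k^{(i)}=e_k(x_1,\dots,x_i)$.

The *standard elementary monomials* are the products $e_{a_1}^{(1)}e_{a_2}^{(2)}\cdots$ with $0\le a_k\le k$ and almost all $a_k$ zero. They form a $\mathbb Z$-basis of $\mathbb Z[x_1,x_2,\dots]$ [FGP, Proposition 3.3]. *Quantization* is the $\mathbb Z$-linear map
$$e_{a_1}^{(1)}e_{a_2}^{(2)}\cdots\ \longmapsto\ E_{a_1}^{(1)}E_{a_2}^{(2)}\cdots .$$
For $i\ge j\ge1$, let $F_{i,j}$ be the quantization of
$$f_{i,j}=\sum_{k=1}^j x_k\prod_{\ell=j+1}^i(x_k-x_\ell).$$
The $f_{i,j}$ were introduced in [AHHM] to present the cohomology rings of regular nilpotent Hessenberg varieties.

Fix $n\geq 1$ and write $[n]=\{1,\dots,n\}$. Let $U$ be the group of lower unitriangular $n\times n$ matrices, viewed as an open subset of the flag variety. Its coordinate ring is $\mathbb C[U]=\mathbb C[z_{ab}\mid 1\le b<a\le n]$, graded by $\deg z_{ab}=2(a-b)$. Let $Z$ be the lower unitriangular matrix with entries $z_{ab}$, and put
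$$S=\operatorname{diag}(1,2,\dots,n),\qquad \xi_{a,b}=(Z^{-1}SZ)_{ab}.$$

A *Hessenberg function* is a weakly increasing map $h:[n]\to[n]$ with $h(j)\ge j$ for all $j$. Its dual is
$$h^*(j)=\#\{c\in[n]\mid h(c)\ge n+1-j\}.$$
The regular semisimple Hessenberg variety $\operatorname{Hess}(S,h)$ consists of the flags with $SV_j\subset V_{h(j)}$ for all $j$. With its natural scheme structure, its intersection with $U$ has coordinate ring
$$\mathbb C[\operatorname{Hess}(S,h)\cap U]=\mathbb C[U]/(\xi_{a,b}\mid a>h(b)).$$

Finally, let $Q_n=R_n/(E_1^{(n)},\dots,E_n^{(n)})$, and define a homomorphism of $\mathbb C$-algebras
$$\varphi:\mathbb C[U]\to Q_n,\qquad z_{ab}\mapsto E_{a-b}^{(n-b)}.$$

**Theorem.**

**(0)** *The map $\varphi$ is an isomorphism of graded $\mathbb C$-algebras.*

**(1)** *For all $i\ge j\ge1$, we have $F_{i,j}\in R_i$.*

**(2)** *In $R_n$, we have $(E_1^{(n)},\dots,E_n^{(n)})=(F_{n,1},\dots,F_{n,n})$. In particular, $Q_n=R_n/(F_{n,1},\dots,F_{n,n})$.*

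**(3)** *For $1\le j\le i\le n-1$, we have*
$$\varphi^{-1}(F_{i,j})=(-1)^{i-j}\,\xi_{n+1-j,\,n-i}.$$
*For every Hessenberg function $h$, the map $\varphi$ induces an isomorphism of graded $\mathbb C$-algebras*
$$\mathbb C[\operatorname{Hess}(S,h)\cap U]\ \cong\ R_n/(F_{i,j}\mid 1\le j\le i\le n,\ i\ge h^*(j)).$$

## 2. Previous work and what is new

Parts (1)–(3) are the main theorem of Horiguchi [H1, Theorems 1.1 and 5.3]. Part (0), which is quoted there, is due to Horiguchi and Shirato [HS, Theorem 4.13]. The matrices $M_i$ and this quantization already appear in Fulton's work on universal Schubert polynomials [Fu], as does the fact that the $E_k^{(i)}$ form a system of polynomial coordinates.

The proof in [H1, §§6–7] passes through twelve intermediate results. It uses divided differences to expand $f_{i,j}$ in elementary and complete symmetric polynomials. It then factors a matrix of $f_{i,j}$'s and evaluates a determinant of complete symmetric polynomials by a double induction. This gives determinantal formulas for $e_k^{(i)}$, then for $f_{i,j}$, and then for $F_{i,j}$. The last of these is matched with a determinant for $\xi_{a,b}$ obtained from Cramer's rule.

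The sequel [H2] gives a dual form of the correspondence over $\mathbb Z$, using quantized complete symmetric polynomials and an involution of $Q_n$. It credits the correspondence between the $\xi$'s and the $F$'s essentially to [H1], and its treatment of $F_{i,j}$ starts from the same expansion of $f_{i,j}$. I know of no other proof.

The new contribution of this note is the proof. It rests on one identity, in which the prime denotes $d/dt$.

**Proposition.** *For every $i\ge0$,*
$$
iP_i-tP_i'=\sum_{j=1}^i(-1)^{i-j}F_{i,j}\,P_{j-1}.\tag{$*$}
$$

Written coefficient by coefficient, $(*)$ appears in the closing remark of [H1, §6], as a consequence of the determinantal formulas. We prove it directly from the definition of $f_{i,j}$, and we observe that (1)–(3) can be read off from it. Divided differences, complete symmetric polynomials and all the determinantal formulas above become unnecessary.

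We also prove (0). Thus the only result quoted is the basis theorem needed to define $F_{i,j}$.

Three ingredients are standard. The telescoping sum in §3 is the one behind Newton's interpolation formula. Equation (C) in §4 is the usual recurrence for Hessenberg determinants. Identifying a combination of standard monomials by setting $q=0$ is the method of [FGP] and [Fu, Lemma 2.1].

We use throughout that monic polynomials of degrees $0,1,\dots,m-1$ over a commutative ring form a basis of the polynomials of degree less than $m$.

## 3. Proof of the Proposition

**Step 1: the case $q=0$.** Fix $k$ with $1\le k\le i$, and put
$$u_j=p_j\prod_{\ell=j+1}^i(x_\ell-x_k)\qquad(k-1\le j\le i).$$
Then $u_{k-1}=0$ and $u_i=p_i$. Since $(t+x_j)-(x_j-x_k)=t+x_k$, we have
$$u_j-u_{j-1}=(t+x_k)\,p_{j-1}\prod_{\ell=j+1}^i(x_\ell-x_k).$$
Summing over $k\le j\le i$ gives
$$\frac{p_i}{t+x_k}=\sum_{j=k}^ip_{j-1}\prod_{\ell=j+1}^i(x_\ell-x_k).$$
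By the product rule, $p_i'=\sum_{k=1}^i p_i/(t+x_k)$. Hence
$$
ip_i-tp_i'=\sum_{k=1}^i\frac{x_k\,p_i}{t+x_k}
=\sum_{j=1}^ip_{j-1}\sum_{k=1}^jx_k\prod_{\ell=j+1}^i(x_\ell-x_k)
=\sum_{j=1}^i(-1)^{i-j}f_{i,j}\,p_{j-1}.\tag{A}
$$

**Step 2: quantization.** The polynomial $iP_i-tP_i'=\sum_{k=1}^ikE_k^{(i)}t^{i-k}$ has degree less than $i$ in $t$. So it equals $\sum_{j=1}^iG_{i,j}P_{j-1}$ for unique $G_{i,j}\in R_i$. Comparing coefficients of $t^{j-1}$ gives
$$
G_{i,j}=(i-j+1)E_{i-j+1}^{(i)}-\sum_{m=j+1}^iE_{m-j}^{(m-1)}\,G_{i,m}.\tag{B}
$$

By descending induction on $j$, the polynomial $G_{i,j}$ is an integer combination of products $E_{a_j}^{(j)}E_{a_{j+1}}^{(j+1)}\cdots E_{a_i}^{(i)}$. Indeed, the products in $G_{i,m}$ use only superscripts $\ge m$, so multiplying them by $E_{m-j}^{(m-1)}$ never repeats a superscript.

By the definition of quantization, such a combination is the quantization of its own value at $q=0$. Since $p_0,\dots,p_{i-1}$ is a basis, (A) shows that this value is $(-1)^{i-j}f_{i,j}$. Therefore $G_{i,j}=(-1)^{i-j}F_{i,j}$. ∎

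## 4. Proof of the Theorem

### Part (0)

Write $q_{ss}=x_s$. Expanding $\det(tI+M_s)$ along its last column gives
$$
P_s-tP_{s-1}=\sum_{r=1}^sq_{rs}P_{r-1}.\tag{C}
$$
Indeed, deleting row $r$ and column $s$ leaves a block triangular matrix with determinant $(-1)^{s-r}P_{r-1}$.

If we set $\deg t=2$, then (C) shows that $P_s$ is homogeneous of degree $2s$. So $E_k^{(s)}$ is homogeneous of degree $2k$, and $\varphi$ is graded.

To construct the inverse, define monic polynomials over $\mathbb C[U]$ by
$$\widetilde P_s=t^s+\sum_{k=1}^sz_{n-s+k,\,n-s}\,t^{s-k}\quad(0\le s<n),\qquad \widetilde P_n=t^n.$$
With $\varphi$ acting on coefficients, $\varphi(\widetilde P_s)=P_s$ in $Q_n[t]$ for $0\le s\le n$. Define a homomorphism $\psi:R_n\to\mathbb C[U]$ on the variables $q_{rs}$, $r\le s$, by the unique expansions
$$
\widetilde P_s-t\widetilde P_{s-1}=\sum_{r=1}^s\psi(q_{rs})\widetilde P_{r-1}\qquad(1\le s\le n).\tag{D}
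$$

By (C), (D) and induction on $s$, we have $\psi(P_s)=\widetilde P_s$. The case $s=n$ shows that $\psi$ factors through $Q_n$. The cases $s<n$ show that $\psi\varphi=\mathrm{id}$. Applying $\varphi$ to (D) and comparing with (C) gives $\varphi\psi(q_{rs})=q_{rs}$, so $\varphi\psi=\mathrm{id}$.

### Part (1)

We found in Step 2 that $F_{i,j}=\pm G_{i,j}\in R_i$.

### Part (2)

The polynomial $nP_n-tP_n'$ has coordinates $E_1^{(n)},2E_2^{(n)},\dots,nE_n^{(n)}$ in the basis $t^{n-1},\dots,t,1$. By $(*)$, it has coordinates $\pm F_{n,n},\dots,\pm F_{n,1}$ in the basis $P_{n-1},\dots,P_0$. Each list consists of $R_n$-linear combinations of the other, so they generate the same ideal. Since $1,\dots,n$ are invertible in $\mathbb C$, this proves (2).

### Part (3)

Consider the operator $D=n-t\,d/dt$ on the polynomials of degree less than $n$ over $Q_n$. Since $Dt^{n-a}=a\,t^{n-a}$, its matrix in the ordered basis $(t^{n-1},\dots,t,1)$ is $S$.

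For $a\geq b$, the coefficient of $t^{n-a}$ in $P_{n-b}$ is $E_{a-b}^{(n-b)}$. So the columns of $\varphi(Z)$ are the coordinate vectors of $P_{n-1},\dots,P_0$. The matrix of $D$ in the ordered basis $(P_{n-1},\dots,P_0)$ is therefore
$$\varphi(Z)^{-1}S\,\varphi(Z)=\big(\varphi(\xi_{a,b})\big)_{a,b}.$$
On the other hand, $(*)$ says that
$$DP_i=(n-i)P_i+\sum_{j=1}^i(-1)^{i-j}F_{i,j}P_{j-1}.$$
Here $P_i$ is the $(n-i)$-th basis vector and $P_{j-1}$ is the $(n+1-j)$-th. Hence
$$\varphi(\xi_{n+1-j,\,n-i})=(-1)^{i-j}F_{i,j}\qquad(1\le j\le i\le n-1),$$
which is the first assertion.

It remains to match the indices. The substitution $(a,b)=(n+1-j,\,n-i)$ is a bijection from the pairs $1\le j\le i\le n-1$ to the pairs $1\le b<a\le n$. Since $h$ is weakly increasing, the set $\{c\mid h(c)\ge a\}$ consists of the last $h^*(j)$ elements of $[n]$. Thus
$$a>h(b)\iff b\le n-h^*(j)\iff i\ge h^*(j).$$
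So $\varphi$ induces an isomorphism
$$\mathbb C[\operatorname{Hess}(S,h)\cap U]\ \cong\ Q_n/(F_{i,j}\mid 1\le j\le i\le n-1,\ i\ge h^*(j)).$$

By (2), writing the right side as a quotient of $R_n$ adds exactly the generators $F_{n,1},\dots,F_{n,n}$. Since $n\ge h^*(j)$ for every $j$, this is the stated presentation. By (B), each $F_{i,j}$ is homogeneous of degree $2(i-j+1)$. Since $\varphi$ is graded, so is the induced isomorphism. ∎

## 5. Two by-products

The proof of the Theorem is complete. The same identities also give two companion results.

### The quantized recursion

The second theorem of [H1] (Theorems 1.3 and 8.1), proved there by a separate determinant computation, is the following recursion. With $q_{ss}=x_s$ and $F_{*,0}=0$, for all $i\ge j\ge1$,
$$
F_{i,j}=F_{i-1,j-1}+\sum_{k=0}^{i-j-1}(-1)^k\big(q_{j,j+k}F_{i-1,j+k}-q_{i-k,i}F_{i-k-1,j}\big)+(-1)^{i-j}(i-j+1)q_{ji}.
$$

*Proof.* Put $D_i=i-t\,d/dt$, so that $D_i(tP)=tD_{i-1}P$ for every polynomial $P$. Applying $D_i$ to (C) with $s=i$ gives
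$$D_iP_i=tD_{i-1}P_{i-1}+\sum_{r=1}^iq_{ri}\big(D_{r-1}P_{r-1}+(i-r+1)P_{r-1}\big).$$
Expand each $D_mP_m$ as $\sum_{s=1}^m G_{m,s}P_{s-1}$, and then expand each $tP_{s-1}$ by (C). With $G_{*,0}=0$, the coefficient of $P_{j-1}$ gives
$$G_{i,j}=G_{i-1,j-1}-\sum_{s=j}^{i-1}q_{js}G_{i-1,s}+\sum_{r=j+1}^iq_{ri}G_{r-1,j}+(i-j+1)q_{ji}.$$
Now multiply by $(-1)^{i-j}$ and put $s=j+k$ and $r=i-k$. ∎

### The regular nilpotent equations

Let $N$ be the $n\times n$ matrix with ones just above the diagonal and zeros elsewhere, and let $\nu_{a,b}=(Z^{-1}NZ)_{ab}$. Then $N$ is the matrix of multiplication by $t$ on $Q_n[t]/(t^n)$ in the basis $(t^{n-1},\dots,1)$. Since $P_n=t^n$ over $Q_n$, equation (C) describes the same operator in the basis $(P_{n-1},\dots,P_0)$. As in Part (3), we read off
$$\varphi(\nu_{n+1-r,\,n+1-s})=-q_{rs}\qquad(1\le r<s\le n),$$
which is a formula of [HS]. Together with (3), it gives
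$$\mathbb C[\operatorname{Hess}(S,h)\cap U]/(\nu_{a,b}\mid a>b)\ \cong\ \mathbb C[x_1,\dots,x_n]/(f_{i,j}\mid 1\le j\le i\le n,\ i\ge h^*(j)).$$
The right side is the presentation of $H^*(\operatorname{Hess}(N,h^*);\mathbb C)$ from [AHHM, Theorem A], with redundant generators included. This is the isomorphism from which [H1, Corollary 1.2] is deduced.
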